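# Bounded Forms in $I^3$ and Cohomology Symbol Lengths

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that the symbol length of $H^n(F,\mu_2)$ is finite for every $n\ge 3$ as soon as the anisotropic forms in $I^3$ over $F(\sqrt{-1})$ have bounded dimension. This extends Saltman's theorem on fields of finite $u$ invariant to fields whose $u$ invariant and Brauer indices are unbounded. When $-1$ is a square in $F$, the hypothesis is also necessary.

AMS Subject Classification: 12G05, 11E04, 11E81

Keywords: $u$ invariant, symbol length, Pfister number, ultraproduct

## Introduction

Answering a question of Parimala, Saltman [Sa] proved that a field of characteristic $0$ and finite $u$ invariant has bounded symbol length in each degree. Krashen [Kr] obtained this independently in characteristic not $2$. More generally, he bounded the length of a class in terms of the degree of a splitting field, provided that splitting degrees are bounded in all lower cohomological degrees over the finite extensions. Becher and Gosavi [BG] compare the resulting finiteness conditions, real fields included.

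The arguments of [Sa] and [Kr] climb through the degrees one at a time, so both need a bound on the Brauer group before they can go higher. We show that degree $2$ can be skipped: it is enough to bound the anisotropic forms in $I^3$. Invariants of this kind were used for symbol lengths in characteristic $2$ by Chapman and McKinnie [CM]. Our proof uses no spectral sequence, and in particular it gives a short proof of Saltman's theorem. As in [Sa], the bounds are not explicit. We do not settle the question of bounding Pfister numbers over arbitrary fields, and we say at the end what is missing.

All fields have characteristic not $2$, and standard facts on quadratic forms can be found in [Sc] or [EKM]. The dimension of a Witt class is that of its anisotropic part. We write $\langle\langle a\rangle\rangle=\langle1,-a\rangle$ and $H^n(F)=H^n(F,\mu_2)$.

We use Milnor's conjectures ([V], [OVV], [Mo]) in two forms. First, $H^*(F)$ is the symmetric algebra on $F^*/F^{*2}$ modulo the relations $(b)(1-b)=0$. Second, there is a surjection $e_n:I^nF\to H^n(F)$ with kernel $I^{n+1}F$ which sends $\langle\langle a_1,\dots,a_n\rangle\rangle$ to the symbol $(a_1)\cdots(a_n)$.

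For a quadratic field extension $L=F(\sqrt a)$, let $r$ denote restriction and let $s_*$ be the transfer attached to $s(x+y\sqrt a)=y$. The following sequences are exact ([Sc] Ch. 2 §5, [A1]):

$$W(F)\xrightarrow{\,r\,}W(L)\xrightarrow{\,s_*\,}W(F)\xrightarrow{\langle\langle a\rangle\rangle}W(F)\xrightarrow{\,r\,}W(L),\tag{1}$$

$$H^n(F)\xrightarrow{\,r\,}H^n(L)\xrightarrow{\rm cor}H^n(F)\xrightarrow{(a)}H^{n+1}(F)\xrightarrow{\,r\,}H^{n+1}(L).\tag{2}$$

Moreover $s_*(I^nL)\subset I^nF$ and $e_ns_*={\rm cor}\,e_n$ ([A1]).

## The result.

The **symbol length** $\lambda_n(F)$ is the least $m$, or $\infty$, such that every element of $H^n(F)$ is a sum of at most $m$ symbols. The **Pfister number** ${\rm Pf}_n(q)$ of $q\in I^nF$ is the least number of $n$-fold Pfister forms, taken with signs, whose sum is $q$. We set
$$u_n(F)=\sup\{\dim q: q\in I^nF\}.$$
Our aim is to prove:

**Theorem 1.** *For all $n\ge3$ and $u$ there is an integer $M(n,u)$ such that $\lambda_n(F)\le M(n,u)$ for every field $F$ with $u_3(F(\sqrt{-1}))\le u$.*

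If all anisotropic forms over $F$ have bounded dimension, then every finite extension $L$ of $F$ satisfies the hypothesis, with $u$ depending only on that bound and on $[L:F]$ ([Sc] Ch. 2 §16). Since $\lambda_1\le1$ and $\lambda_2$ is at most half the $u$ invariant, Theorem 1 contains the main theorem of [Sa]. Proposition 11 shows that it is strictly stronger.

Here is the idea. If Pfister numbers were unbounded, an ultraproduct would carry a form which lies in $I^n$ in each component but not in $I^n$ of the ultraproduct. Induction on the dimension reduces us to a form $\langle\langle a\rangle\rangle\psi$, and we must then move $\psi$ into $I^{n-1}$ at bounded cost. One way is to correct $\psi$ by a transfer from the quadratic extension. The cost is a symbol length in degree $n-2$, and for $n=4$ this is where the Brauer group enters. The other way is to ignore the correction and look only at the corrected form. That form lies in $I^{n-1}$, so for $n\ge4$ its dimension is at most $u_3$, however long the correction was.

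We begin with the filtered version of (1). It is known ([AE], [EKM] §40), and we recall how it follows from (1) and (2).

**Lemma 2.** *Let $L=F(\sqrt a)$ be a quadratic field extension and $n\ge1$.*

*a) If $q\in I^nF$ and $r(q)=0$, then $q\in\langle\langle a\rangle\rangle I^{n-1}F$.*

*b) If $\varphi\in I^nL$ and $s_*\varphi=0$, then $\varphi\in r(I^nF)$.*

*c) If $q\in I^nF$ and $\langle\langle a\rangle\rangle q=0$, then $q\in s_*(I^nL)$.*

*Proof.* In each case (1) supplies a preimage, which we improve one step at a time.

a) Suppose $q=\langle\langle a\rangle\rangle\psi$ with $\psi\in I^jF$ and $j<n-1$. Then $(a)e_j(\psi)=0$, so $e_j(\psi)={\rm cor}\,e_j(\chi)$ for some $\chi\in I^jL$. Replace $\psi$ by $\psi-s_*\chi\in I^{j+1}F$.

b) Suppose $\varphi=r(\rho)$ with $\rho\in I^jF$ and $j<n$. As $\varphi$ has even dimension we may take $j\ge1$. Then $r(e_j(\rho))=0$, so $e_j(\rho)=(a)e_{j-1}(\psi)$ for some $\psi\in I^{j-1}F$. Replace $\rho$ by $\rho-\langle\langle a\rangle\rangle\psi\in I^{j+1}F$.

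c) Suppose $q=s_*\varphi$ with $\varphi\in I^jL$ and $j<n$. Then ${\rm cor}\,e_j(\varphi)=0$, so $e_j(\varphi)=r(e_j(\rho))$ for some $\rho\in I^jF$. Replace $\varphi$ by $\varphi-r(\rho)\in I^{j+1}L$. ∎

Ultraproducts will play the part of the generic constructions of [Sa] and the compactness theorem of [Kr]. Fix a nonprincipal ultrafilter on the positive integers, to which "almost all $i$" will refer. An **ultraproduct** is a field $K$ together with a presentation as the ultraproduct of a sequence of fields $F_i$. We write $x_i$ for the components of an object $x$ over $K$. An invariant of fields is **bounded along** $K$ if it is at most some constant on almost all $F_i$.

By Łoś's theorem, isotropy and isometry of forms hold over $K$ exactly when they hold over almost all $F_i$. We use the following consequences freely.

- $W(K)$ embeds in the ultraproduct of the rings $W(F_i)$. Its image consists of the sequences whose dimension is bounded for almost all $i$.
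- Such a sequence $(q_i)$ lies in $I^nK$ if and only if, for almost all $i$, we have $q_i\in I^nF_i$ with bounded Pfister number.
- A quadratic extension $K(\sqrt a)$ is the ultraproduct of the fields $F_i(\sqrt{a_i})$, and $r$ and $s_*$ are computed componentwise.

Define
$$J^nK=\{q\in W(K): q_i\in I^nF_i\ \text{for almost all } i\}.$$
These groups decrease with $n$. We have $I^nK\subset J^nK$, with equality for $n\le1$. The problem is to prove equality for all $n$.

**Lemma 3.** *Let $n\ge1$ and let $\mathcal C$ be a class of ultraproducts closed under quadratic extensions. Suppose that*
$$J^nK\cap\langle\langle a\rangle\rangle W(K)\subset I^nK$$
*for all $K\in\mathcal C$ and all nonsquares $a\in K^*$. Then $J^nK=I^nK$ for all $K\in\mathcal C$.*

*Proof.* We use induction on the dimension of $q\in J^nK$, for all $K\in\mathcal C$ at once. If $q\ne0$, its anisotropic part has a subform $\langle x,y\rangle$. Put $a=-xy$, a nonsquare, and $L=K(\sqrt a)$. Then $r(q)\in J^nL$ has smaller dimension than $q$, so $r(q)\in I^nL$.

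Since $s_*r(q)=0$, Lemma 2b), applied to the field $K$, gives $q'\in I^nK$ with $r(q')=r(q)$. By (1), $q-q'$ lies in $J^nK\cap\langle\langle a\rangle\rangle W(K)$, and hence in $I^nK$. ∎

It costs nothing to allow the skipped degree to be arbitrary. Fix $N\ge3$ and consider the following condition on an ultraproduct $K$.

$(*)_N$ For every $j\le N-2$, the invariant $\lambda_j$ is bounded along every $L$ obtained from $K$ by a finite tower of quadratic extensions.

This condition passes to quadratic extensions. **The condition $(*)_3$ always holds**, because $\lambda_0,\lambda_1\le1$.

**Proposition 4.** *If $K$ satisfies $(*)_N$, then $J^nK=I^nK$ for $n\le N$.*

*Proof.* Let $2\le n\le N$, and assume the result in degree $n-1$. By Lemma 3 it suffices to treat $q\in J^nK\cap\langle\langle a\rangle\rangle W(K)$ with $a$ a nonsquare. Put $L=K(\sqrt a)$, with components $L_i$.

We have $q\in J^{n-1}K=I^{n-1}K$, so $q=\langle\langle a\rangle\rangle\psi$ with $\psi\in I^{n-2}K$ by Lemma 2a). For almost all $i$,
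$$(a_i)\,e_{n-2}(\psi_i)=e_{n-1}(q_i)=0.$$
Thus $e_{n-2}(\psi_i)={\rm cor}\,\beta_i$ for some $\beta_i\in H^{n-2}(L_i)$. By $(*)_N$, the $\beta_i$ are sums of boundedly many symbols. The corresponding sums of Pfister forms define an element $\chi\in I^{n-2}L$, and
$$\psi-s_*\chi\in J^{n-1}K=I^{n-1}K.$$
Therefore $q=\langle\langle a\rangle\rangle(\psi-s_*\chi)\in I^nK$. ∎

For $N=3$ this recovers the known finiteness of $3$-Pfister numbers in a given dimension (see [BRV]).

To apply Lemma 3 again, we must know that a bound on $u_N$ survives a quadratic extension. The usual argument for the $u$ invariant passes to subforms and so leaves $I^N$. We use Proposition 4 instead.

**Lemma 5.** *Suppose $K$ satisfies $(*)_N$ and $u_N$ is bounded along $K$. Then $u_N$ is bounded along every quadratic extension $L=K(\sqrt a)$.*

*Proof.* Say $u_N(F_i)\le u$ for almost all $i$. Choose $\varphi_i\in I^NL_i$ of dimension at least $\min(i,u_N(L_i))$. It suffices to bound $\dim\varphi_i$ for almost all $i$.

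The classes $s_*\varphi_i\in I^NF_i$ have dimension at most $u$. They therefore define an element $q\in J^NK$, and $J^NK=I^NK$ by Proposition 4. Also $\langle\langle a\rangle\rangle q=0$. By Lemma 2c) over $K$, we have $q=s_*\chi$ with $\chi\in I^NL$.

For almost all $i$, the class $\varphi_i-\chi_i\in I^NL_i$ has zero transfer. By Lemma 2b) over $F_i$, it is the restriction of an element of $I^NF_i$. Hence $\dim\varphi_i\le\dim\chi+u$. ∎

**Proposition 6.** *Suppose $K$ satisfies $(*)_N$ and $u_N$ is bounded along $K$. Then $J^nK=I^nK$ for all $n$.*

*Proof.* By Lemma 5, the class of such $K$ is closed under quadratic extensions. By Proposition 4, we may take $n>N$ and assume the result in degree $n-1$.

Let $q\in J^nK\cap\langle\langle a\rangle\rangle W(K)$ with $a$ a nonsquare. This time we apply Lemma 2a) over each $F_i$. For almost all $i$ it gives
$$q_i=\langle\langle a_i\rangle\rangle\psi_i,\qquad\psi_i\in I^{n-1}F_i\subset I^NF_i.$$
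The $\psi_i$ have dimension at most $u_N(F_i)$, so they define an element $\psi\in J^{n-1}K=I^{n-1}K$. Thus $q=\langle\langle a\rangle\rangle\psi\in I^nK$, and Lemma 3 finishes the proof. ∎

**Theorem 7.** *Fix integers $n\ge N\ge3$ and $u$, and an integer function $\ell$. There is an integer $M$ with the following property. Suppose that $u_N(F)\le u$. Suppose also that $\lambda_j(E)\le\ell(t)$ whenever $j\le N-2$ and $E$ is obtained from $F$ by $t\ge0$ successive quadratic extensions. Then ${\rm Pf}_n(q)\le M$ for all $q\in I^nF$, and so $\lambda_n(F)\le M$.*

*In particular, for $n\ge3$ the $n$-Pfister numbers over $F$ are bounded in terms of $n$ and $u_3(F)$ alone.*

*Proof.* Otherwise there are such fields $F_i$ and classes $q_i\in I^nF_i$ with ${\rm Pf}_n(q_i)>i$. As $\dim q_i\le u$, they define an element of $J^nK$, where $K$ is the ultraproduct of the $F_i$. This element is not in $I^nK$, contrary to Proposition 6. ∎

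Note that Theorem 7 assumes nothing about the symbol length in degree $N-1$.

It remains to descend from $F(\sqrt{-1})$ to $F$, which may be real. Write $\mathbb H^j(K)$ for the ultraproduct of the groups $H^j(F_i)$, and
$$f_j:H^j(K)\to\mathbb H^j(K)$$
for the map induced by $I^jK/I^{j+1}K\to I^jF_i/I^{j+1}F_i$. These maps commute with products, restriction and corestriction. The map $f_j$ is injective if $J^{j+1}K=I^{j+1}K$. It is surjective if and only if $\lambda_j$ is bounded along $K$.

Let $X_E$ be the space of orderings of a field $E$, which may be empty. Evaluation at the real closures maps $H^j(E)$ to the continuous functions $X_E\to\mathbb Z/2$. The symbol $(b_1)\cdots(b_j)$ goes to the characteristic function of the set $\{b_1<0,\dots,b_j<0\}$. We need two known results.

- (Arason [A2].) A class that vanishes at every ordering is killed by a power of $(-1)$.
- (Bröcker; see [ABR] Ch. IV §7.) Suppose every fan in $X_E$ has at most $2^c$ elements. Then any finite intersection of sets $\{b<0\}$ is an intersection of $c$ such sets. Moreover, every open and closed subset of $X_E$ is a union of at most $t(c)$ such intersections, where $t(c)$ depends only on $c$.

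In the next two statements, $K$ is an ultraproduct of fields with $u_3(F_i(\sqrt{-1}))\le u$, and $c\ge3$ is an integer with $2^{c+1}>u$.

**Lemma 8.** *The map $f_j$ is bijective for $j>c$.*

*Proof.* For $j>c$, every $j$-fold Pfister form over $F_i(\sqrt{-1})$ is hyperbolic, and so the same holds over $K(\sqrt{-1})$. If $-1$ is a square in $K$, then both the source and the target of $f_j$ vanish.

Otherwise, let $E$ be $K$ or one of the $F_i$ not containing $\sqrt{-1}$. By (2), multiplication by $(-1)$ from $H^j(E)$ to $H^{j+1}(E)$ is surjective for $j\ge c$ and injective for $j>c$. By Arason's result, a class of degree $j>c$ is determined by its values on $X_E$.

*Surjectivity.* A fan with $2^m$ elements is an affine space of dimension $m$ over $\mathbb Z/2$, and the functions induced on it by $H^1(E)$ are exactly the affine functions. The characteristic function of a point has degree $m$ and is induced by a symbol of degree $m$. Since $H^j(E)$ and $H^c(E)$ induce the same functions for $j\ge c$, we get $m\le c$.

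By Bröcker's result and inclusion–exclusion, every continuous function $X_E\to\mathbb Z/2$ is a sum of fewer than $2^{t(c)}$ characteristic functions of sets $\{b_1<0,\dots,b_c<0\}$. Each of these is induced by a symbol $(b_1)\cdots(b_c)(-1)^{j-c}$. So $\lambda_j(E)<2^{t(c)}$ for $j>c$, and $f_j$ is surjective.

*Injectivity.* Let $0\ne\alpha\in H^j(K)$ be a sum of symbols with entries $a_1,\dots,a_m$. Choose an ordering $P$ at which $\alpha$ is nonzero, and let $b_k=\pm a_k$ be negative at $P$. The symbol $\sigma=(b_1)\cdots(b_m)(-1)^j$ is nonzero, so its Pfister form is anisotropic. Hence $\sigma_i\ne0$ for almost all $i$.

As $\sigma_i$ has degree greater than $c$, it is nonzero at some ordering $P_i$ of $F_i$. The signs of the $a_{k,i}$ at $P_i$ are those of the $a_k$ at $P$. Therefore $\alpha_i$ is nonzero at $P_i$. ∎

**Proposition 9.** *The map $f_j$ is injective for all $j$ and bijective for $j\ge3$.*

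*Proof.* Injectivity for $j\le2$ follows from Proposition 4 with $N=3$. Let $L=K(\sqrt{-1})$, and let $g_j$ denote the map $f_j$ for $L$. By Proposition 6 and Theorem 7 with $N=3$, the map $g_j$ is bijective for $j\ge3$. So we may assume $L\ne K$.

Starting from Lemma 8, we use descending induction. Let $j\ge3$ and suppose $f_{j+1}$ is bijective. We compare (2) for $L/K$ with the ultraproduct of the sequences (2) for the components, which is also exact.

Let $x\in\mathbb H^j(K)$, and write $(-1)x=f_{j+1}(y)$. Then $g_{j+1}(r(y))=0$, so $r(y)=0$ and $y=(-1)x'$ with $x'\in H^j(K)$. Now $x-f_j(x')$ is killed by $(-1)$, so it is a corestriction from $\mathbb H^j(L)$. As $g_j$ is surjective, $x$ lies in the image of $f_j$.

Next let $x\in H^j(K)$ with $f_j(x)=0$. Then $(-1)x=0$, since $f_{j+1}$ is injective, so $x={\rm cor}\,z$. We have ${\rm cor}\,g_j(z)=0$, and we have just shown that $f_j$ is surjective. Hence $g_j(z)=r(f_j(w))$ for some $w\in H^j(K)$. Thus $z=r(w)$ and $x=0$. ∎

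We can now prove Theorem 1, together with a sharper form of the second half of [Sa] Theorem 11. Let $A={\rm Gal}(L/F)$ be an elementary abelian $2$-group, and suppose $\beta\in H^n(A,\mu_2)$ inflates to $0$ in $H^n(F)$. In Saltman's terminology, a **limitation** of $\beta$ is a finite group $B={\rm Gal}(L'/F)$, with $L'\supset L$, such that $\beta$ already inflates to $0$ in $H^n(B,\mu_2)$. His limitations extend $A$ by $n-1$ abelian layers. Ours have nilpotency class at most $2$ in every degree.

**Theorem 10.** *Let $F$ be a field with $u_3(F(\sqrt{-1}))\le u$.*

*a) For $n\ge3$, the symbol length $\lambda_n(F)$ is bounded in terms of $n$ and $u$.*

*b) For every $n$, each $\beta$ as above has a limitation $B$ whose order is bounded in terms of $n$, $u$ and $|A|$. The group $B$ can be taken to be a central extension of one elementary abelian $2$-group by another.*

*Proof.* a) Otherwise there are such fields $F_i$ with $\lambda_n(F_i)>i$. Then $f_n$ is not surjective for their ultraproduct, contrary to Proposition 9.

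b) Otherwise there are fields $F_i$ and classes $\beta_i$, with $n$ and $|A|=2^k$ fixed, such that $\beta_i$ has no limitation of this kind of order at most $i$. Let the corresponding extension of $F_i$ be generated by the square roots of $a_{1,i},\dots,a_{k,i}$. The ring $H^*(A,\mu_2)$ is the polynomial ring on these classes. So for almost all $i$ we have $\beta_i=P(a_{1,i},\dots,a_{k,i})$ for one homogeneous polynomial $P$ over $\mathbb Z/2$. By Proposition 9, $P(a_1,\dots,a_k)=0$ in $H^n(K)$.

By the presentation of $H^*(K)$, there is a finite subspace $V\subset K^*/K^{*2}$ containing $a_1,\dots,a_k$ with the following property. In the symmetric algebra $S(V)$, the element $P(a_1,\dots,a_k)$ lies in the ideal generated by finitely many elements $\rho_\nu=(b_\nu)(1-b_\nu)$, where $1\le\nu\le e$ and the classes of $b_\nu$ and $1-b_\nu$ lie in $V$.

For almost all $i$, taking components embeds $V$ in $F_i^*/F_i^{*2}$. Let $A_1$ be the Galois group of the resulting multiquadratic extension of $F_i$, so that $H^*(A_1,\mu_2)=S(V)$. The $\rho_\nu$ define a central extension $\tilde A$ of $A_1$ by $\mu_2^e$. They inflate to $0$ on $\tilde A$, and hence so does $\beta_i$.

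The $\rho_\nu$ also vanish in $H^2(F_i)$, so the map from the absolute Galois group of $F_i$ onto $A_1$ lifts to $\tilde A$. The image of the lift is a limitation of the required kind. Its order is at most $2^e|V|$, which is a contradiction for large $i$. ∎

We next show that the hypothesis is weaker than Saltman's, and that it cannot be weakened further when $-1$ is a square.

**Proposition 11.** *a) For each $m\ge3$ there is a field $F\supset\mathbb C$ with $u_3(F)=2^m$ and $H^m(F)\ne0$ which has central division algebras of exponent $2$ and arbitrarily large degree. In particular $\lambda_2(F)=u(F)=\infty$, and the theorems of [Sa] and [Kr] do not apply to $F$.*

*b) Suppose $-1$ is a square in $F$. Then $\lambda_n(F)<\infty$ for all $n\ge3$ if and only if $u_3(F)<\infty$.*

*Proof.* a) We use Merkurjev's construction [Me]. Over $E_0=\mathbb C(x_1,x_2,\dots)$, the algebras $D_k=(x_1,x_2)\otimes\cdots\otimes(x_{2k-1},x_{2k})$ are division algebras, and $\pi=\langle\langle x_1,\dots,x_m\rangle\rangle$ is anisotropic. Let $E_{t+1}$ be the free compositum of the function fields of all anisotropic forms in $I^3E_t$ of dimension greater than $2^m$. Let $F$ be the union of the $E_t$. Then $u_3(F)\le2^m$.

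By Merkurjev's index reduction theorem ([Me], [EKM] §30), a division algebra remains a division algebra over the function field of a form in $I^3$. By the Cassels–Pfister subform theorem, $\pi$ remains anisotropic over the function field of a form of dimension greater than $2^m$. So each $D_k$ is a division algebra over $F$, and $\pi$ is anisotropic over $F$.

b) One direction is Theorem 1. For the other, let $\lambda_4(F)=m$. Kahn's divided power argument ([Ka]; see also [Kr] §2) gives $H^{4m+4}(F)=0$. Hence all $(4m+4)$-fold Pfister forms are hyperbolic and $I^{4m+4}F=0$. Subtracting Pfister forms one degree at a time gives
$$u_3(F)\le\sum_{3\le n<4m+4}2^n\lambda_n(F).\qquad ∎$$

The statement one would most like has no hypothesis on the field: ${\rm Pf}_n(q)$ should be bounded in terms of $n$ and $\dim q$. This holds for $n\le3$, and it is recorded as open for $n\ge4$ in [HOR]. We have neither proved nor disproved it. The argument above reduces it to a statement about multiples of a single binary form.

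**Proposition 12.** *The following are equivalent.*

*i) For all $n$ and $d$, the $n$-Pfister numbers of forms of dimension at most $d$ in $I^nF$ are bounded independently of $F$.*

*ii) For all $n\ge1$ and $d$ there is a $D$ with the following property. Over any field $F$, if $\dim\psi\le d$ and $\langle\langle a\rangle\rangle\psi\in I^nF$, then $\langle\langle a\rangle\rangle\psi=\langle\langle a\rangle\rangle\psi'$ for some $\psi'\in I^{n-1}F$ with $\dim\psi'\le D$.*

*Proof.* Statement i) says that $J^nK=I^nK$ for all $n$ and all ultraproducts $K$. Assuming ii), this follows by induction on $n$ as in the proof of Proposition 6, with $D$ in place of $u_N(F_i)$.

Assume i), and suppose that for some $n$ and $d$ the pair $(a_i,\psi_i)$ over $F_i$ violates ii) with $D=i$. No $a_i$ is a square, since otherwise $\psi'=0$ would do. Over the ultraproduct, $\langle\langle a\rangle\rangle\psi\in J^nK=I^nK$. By Lemma 2a) it equals $\langle\langle a\rangle\rangle\psi'$ with $\psi'\in I^{n-1}K$. The components of $\psi'$ give a contradiction for almost all $i$. ∎
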